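\documentclass[envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\let\oldendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\oldendproof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ER}{\ensuremath{\exists\R}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\im}{\operatorname{Im}}
\spnewtheorem{openproblem}{Open Problem}{\bfseries}{\itshape}

\begin{document}

\title{On the Complexity of Lombardi Drawing for Bounded Degree and Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \emph{Lombardi drawing} represents the edges of a graph by circular arcs that are evenly spaced around every vertex.
Jungeblut showed that testing for such a drawing with a prescribed rotation system is \ER-complete, using graphs of unbounded degree and treewidth.
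We prove \ER-completeness already for maximum degree five, and also for treewidth three.
In contrast, treewidth two can be decided in polynomial time, and every instance of maximum degree three has a drawing.
Thus the treewidth bound is optimal unless $\mathsf{P}=\ER$, and four is the only degree left open.
Without a prescribed rotation system, we prove \ER-completeness for maximum degree~$144$.
\end{abstract}

\section{Introduction}

A \emph{Lombardi drawing} of a simple graph~$G$ maps the vertices to distinct points and the edges to circular arcs or line segments, such that consecutive edges at a vertex~$v$ enclose the angle $2\pi/\deg(v)$.
As in the original definition by Duncan, Eppstein, Goodrich, Kobourov and N\"ollenburg~\cite{Duncan12}, edges may cross freely, but no vertex may lie in the interior of an edge.
A \emph{rotation system}~$\calR$ prescribes the counterclockwise order of the edges at each vertex.

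Jungeblut~\cite{Jungeblut} proved that it is \ER-complete to decide whether~$G$ has a Lombardi drawing respecting~$\calR$.
His reduction forces long cycles onto circles by fans of chords, so its degrees grow with the input, and so does its treewidth.
The compendium of Schaefer, Cardinal and Miltzow asks whether the problem stays hard for bounded degree~\cite[Entry~CG58]{Compendium}.
Our main result answers this question.

\begin{theorem}\label{thm:hard}
Deciding whether a graph~$G$ has a Lombardi drawing respecting a given rotation system is \ER-complete under each of these restrictions:
\begin{enumerate}
\item[(a)] $G$ is bipartite, $3$-degenerate and has maximum degree~$5$.
\item[(b)] $G$ is bipartite and $d$-regular, for any fixed $d\ge5$.
\item[(c)] $G$ becomes a forest after deleting two vertices, and so has treewidth at most~$3$.
\end{enumerate}
\end{theorem}

The degree can also be bounded when no rotation system is given, which is the setting of~\cite[Open Problem~1]{Jungeblut}.

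\begin{theorem}\label{thm:free}
Deciding whether a graph of maximum degree~$144$ has any Lombardi drawing is \ER-complete.
\end{theorem}

Our last result shows that the treewidth in Theorem~\ref{thm:hard} is best possible unless $\mathsf{P}=\ER$, and that the degree could be lowered by at most one.
We do not settle maximum degree four.

\begin{theorem}\label{thm:easy}
Let~$G$ be a graph with a rotation system~$\calR$.
\begin{enumerate}
\item[(a)] If~$G$ has maximum degree at most~$3$, it has a Lombardi drawing respecting~$\calR$.
\item[(b)] If~$G$ has treewidth at most~$2$, the existence of such a drawing can be decided in polynomial time.
\end{enumerate}
\end{theorem}

We encode the position and the rotation of a vertex by one vector in $\CC^2=\R^4$.
An edge then becomes an incidence between a point and a plane in real projective $3$-space, and degrees can be reduced by linear algebra.
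For treewidth three we use another mechanism: gadgets that are linked only through two common vertices compare real numbers by competing for space on a ray.
For Theorem~\ref{thm:free}, a vertex of degree seven forces other vertices onto a circle for a number-theoretic reason, whatever the rotation system.

\subsection{Related Work}

Duncan et al.~\cite{Duncan12} construct Lombardi drawings of many regular graphs, including cubic graphs with a perfect matching, for a suitably chosen rotation system.
Eppstein~\cite{Eppstein14} shows that planar graphs of maximum degree three have crossing-free Lombardi drawings.
It is also stated in~\cite{Duncan12} that every $2$-degenerate graph can be drawn with every rotation system, which would make Theorem~\ref{thm:easy}(b) trivial.
That argument gives distinct points and correct angles, but a vertex can be forced onto an edge.
Section~\ref{sec:tw2} contains a counterexample with six vertices.

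A graph without any Lombardi drawing is obtained in~\cite{Duncan18} by attaching leaves to~$K_5$ so that its degrees differ.
Our proof of Theorem~\ref{thm:free} likewise exploits mismatched degrees in cliques.
From~\cite{Jungeblut} we take the padding with leaves and the use of circles orthogonal to a fixed circle as hyperbolic lines.
Roy~\cite{Roy} recently proved a result analogous to Theorem~\ref{thm:hard}(a) for planar incidence systems with three points per line and five lines per point.
He too represents an object with many incidences by a sequence of overlapping modules.

Our coordinates are classical spinors, see for example Mathews~\cite{Mathews}.
The vertex orders behind Theorem~\ref{thm:easy}(a) come from Bernstein's work on matrix completion~\cite{Bernstein}, and their existence in cubic graphs is due to Tyomkyn~\cite{Tyomkyn}.

\section{Preliminaries}

\subsection{Complexity Class \ER}\label{sec:er}

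The class \ER{} consists of the problems that reduce in polynomial time to the real solvability of a system of polynomial equations and inequalities with integer coefficients.
It contains $\mathsf{NP}$.
We reduce from two \ER-complete problems.

The first is the realizability of \emph{simple order types}: given an orientation, clockwise or counterclockwise, for each triple of labels, decide whether some planar point set has these orientations~\cite{Matousek,Mnev,Shor}.

For the second, a \emph{linear space}~$\calL$ is a finite set of \emph{points} with at least two subsets called \emph{lines}, each of size at least two, such that any two points lie on exactly one line.
A \emph{realization} maps the points injectively to~$\R^2$ such that three of them become collinear exactly if they lie on a common line.
This is real representability of simple matroids of rank three, which is \ER-complete~\cite{Kim,Mnev}.
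To show that~$\calL$ is realizable, it suffices to map its points and its lines injectively to points and lines of the real projective plane, preserving incidences.
Indeed, if $p,q,q'$ lie on no common line but have collinear images, then the lines~$pq$ and~$pq'$ have the same image.

\subsection{Circle Geometry}

We draw in $\CC\cup\{\infty\}$ and count lines as circles.
M\"obius transformations preserve circles and oriented angles, and one of them moves a finished drawing away from~$\infty$.
We often use the following form of~\cite[Property~1]{Duncan12}.

\begin{lemma}\label{lem:arc}
Let $u\ne v$ lie on an oriented circle~$c$.
Consider directions at~$u$ and~$v$ at counterclockwise angles~$\varphi_u$ and~$\varphi_v$ from the tangent of~$c$.
An arc leaving~$u$ and~$v$ in these directions exists if and only if $\varphi_u+\varphi_v\equiv\pi\pmod{2\pi}$.
It is unique, and it lies on~$c$ if and only if $\varphi_u\equiv0\pmod\pi$.
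\end{lemma}

\begin{proof}
Make~$c$ the real axis with~$u,v$ finite.
Exactly one arc to~$v$ leaves~$u$ in a given direction, and it is symmetric in the perpendicular bisector of~$uv$.
\end{proof}

\subsection{Slotted Graphs}

In a \emph{slotted graph}, each vertex~$v$ has a \emph{capacity}~$d(v)$.
Its \emph{slots} are the multiples of $2\pi/d(v)$ modulo~$2\pi$, and the edges~$e$ at~$v$ occupy distinct slots~$\alpha(v,e)$.
A \emph{weak drawing} gives the vertices distinct positions and gives each of them a \emph{reference direction}.
Every edge~$e$ is an arc that leaves each endpoint~$v$ at counterclockwise angle~$\alpha(v,e)$ from the reference direction.
The drawing is \emph{proper} if no vertex lies in the interior of an edge.
It is \emph{clean} if the whole circle of each edge contains no vertex besides its endpoints.

Attaching a leaf in every empty slot yields a graph with a rotation system, the \emph{completion}.
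A slotted graph has a proper drawing if and only if its completion has a Lombardi drawing respecting this rotation system, since the leaves can be added with very short edges.

\subsection{Spinor Coordinates}

For vectors in~$\CC^2$ put $[(a,b),(a',b')]=ab'-a'b$.
A \emph{spinor} is a nonzero vector $\psi=(a,b)$.
Its \emph{position} is~$a/b$.
Its \emph{direction} is the one in which the position of $\psi+\varepsilon\chi$ moves at $\varepsilon=0$, where $[\chi,\psi]=i$.
For $b\ne0$ this is the direction of~$i/b^2$.
A position and a direction determine a spinor up to a nonzero real factor.
The group $\mathrm{SL}_2(\CC)$ preserves brackets and acts on positions and directions by M\"obius transformations.

We describe a vertex~$v$ and its reference direction by a spinor~$\psi_v$, and write $[u,v]$ for $[\psi_u,\psi_v]$.
The positions of~$u$ and~$v$ differ exactly if $[u,v]\ne0$.
The \emph{weight} of an edge $e=uv$ is $\theta(e)=(\alpha(u,e)+\alpha(v,e))/2$ modulo~$\pi$.

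\begin{lemma}\label{lem:spinor}
Let the vertices have distinct positions.
An edge $e=uv$ can be drawn in its slots if and only if
\begin{equation}\label{eq:edge}
\arg[u,v]\equiv\theta(e)\pmod\pi.
\end{equation}
The circle through three vertices $u,v,w$ is tangent to slot~$\alpha$ of~$u$ if and only if
\begin{equation}\label{eq:third}
\arg\frac{[u,v]\,[u,w]}{[v,w]}\equiv\alpha+\frac\pi2\pmod\pi.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\psi_x=b_x(z_x,1)$ for all vertices~$x$.
Then $[u,v]=b_ub_v(z_u-z_v)$, and slot~$\alpha$ of~$u$ has direction $\pi/2-2\arg b_u+\alpha$.
Lemma~\ref{lem:arc} for the line through~$u$ and~$v$ gives~\eqref{eq:edge}.
By the tangent--chord theorem, the tangent at~$u$ of the circle through $u,v,w$ is parallel to $(z_u-z_v)(z_u-z_w)/(z_v-z_w)$, which gives~\eqref{eq:third}.
\end{proof}

\begin{lemma}\label{lem:twist}
A bipartite slotted graph with a weak drawing has a clean drawing.
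\end{lemma}

\begin{proof}
Multiply the spinors of one color class by~$e^{it}$ and the others by~$e^{-it}$.
This preserves~\eqref{eq:edge} and all positions, and it turns the reference directions by~$\mp2t$.
So only finitely many $t\in[0,\pi)$ put a third vertex on the circle of an edge.
\end{proof}

\section{Complexity with a Rotation System}

\subsection{Maximum Degree Five}\label{sec:five}

We first express a linear space by orthogonality relations between spinors, and then enforce these relations with small degrees.
In this subsection we identify vertices with their spinors, and all spans and subspaces are real.

Write $x\perp y$ if $[x,y]\in\R$.
This is orthogonality for the nondegenerate alternating form $\im[\cdot,\cdot]$ on $\CC^2=\R^4$, and it is the condition imposed by an edge of weight zero.
Two spinors~$x,y$ with distinct positions span a $2$-dimensional subspace~$P$.
Taking positions maps the $1$-dimensional subspaces of~$P$ bijectively to a circle~$c(P)$.
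Since $P^\perp=\overline{[x,y]}\cdot P$, we have $c(P^\perp)=c(P)$.

Let~$\calL$ be a linear space.
Let~$B$ be its point--line incidence graph with two more vertices: $r$ is adjacent to all points and~$o$ to all lines.
Then~$B$ is bipartite, with~$o$ and~$r$ in different classes.
Fix $\theta\not\equiv0\pmod\pi$.
A \emph{$\theta$-model} assigns spinors with distinct positions to the vertices of~$B$, such that $u\perp v$ for all edges~$uv$ and $\arg[o,r]\equiv\theta\pmod\pi$.

\begin{lemma}\label{lem:model}
$\calL$ is realizable if and only if there is a $\theta$-model.
\end{lemma}

\begin{proof}
Take a realization with points $z_p\in\CC$, in which line~$\ell$ has direction~$\varphi_\ell$.
Choose a point~$z_o$ and let~$z_\ell$ be its projection to~$\ell$ in direction $\varphi_\ell-\theta$.
The spinors
\[
r=(1,0),\qquad p=(z_p,1),\qquad \ell=e^{-i\varphi_\ell}(z_\ell,1),\qquad o=e^{i\theta}(z_o,1)
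\]
satisfy all required relations.
If~$z_o$ avoids finitely many lines, then it lies on no line of the realization, and no~$z_\ell$ is a point~$z_p$ or an intersection of two lines.
So the positions are distinct.

Conversely, take a $\theta$-model and consider the projective plane of the $3$-dimensional space~$r^\perp$.
Map each point~$p$ to~$\R p$ and each line~$\ell$ to $\ell^\perp\cap r^\perp$.
This preserves incidences and is injective on points.
As $o\in\ell^\perp\setminus r^\perp$, we have $\ell^\perp=(\ell^\perp\cap r^\perp)+\R o$.
Hence the map is also injective on lines, and~$\calL$ is realizable.
\end{proof}

We now construct a graph~$H$.
It contains the vertices of~$B$, none of the edges of~$B$, and the following:
\begin{itemize}
\item For each vertex~$v$ of~$B$, three new neighbors $v_0,v_1,v_2$.
\item For each such~$v$ and each $j\in\{1,2\}$, a \emph{chain} of vertex pairs $L_0,\dots,L_{2k-1}$, where $k=\deg_B(v)$.
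Here $L_0=\{v_0,v_j\}$, the other pairs are new, and consecutive pairs are completely joined.
For the $n$-th edge~$e$ of~$B$ at~$v$, a new \emph{port}~$v_{e,j}$ is adjacent to both vertices of~$L_{2n-1}$.
\item For each edge $e=uv$ of~$B$, all four edges between $\{u_{e,1},u_{e,2}\}$ and $\{v_{e,1},v_{e,2}\}$.
\item The edge~$or$.
\end{itemize}
The graph~$H$ has maximum degree five, and~$o$ has degree four.
It is bipartite: the odd pairs in the chains of~$v$ join the class of~$v$, while the even pairs and the ports join the other class.
It is $3$-degenerate, as we can delete each chain from its far end down to~$L_1$, which leaves $4$-cycles and trees.

Fix $d\ge5$ and give all vertices capacity~$d$.
By K\H{o}nig's theorem, $H$ has a proper edge coloring with colors $0,\dots,d-1$.
An edge of color~$n$ gets slot $2\pi n/d$ at its end in the first class and slot $-2\pi n/d$ at its other end.
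Afterwards we move the edge~$or$ to an empty slot of~$o$.
Now~$or$ has a weight $\theta\not\equiv0$, and all other weights are zero.

\begin{lemma}\label{lem:five-complete}
If there is a $\theta$-model, then~$H$ has a weak drawing.
\end{lemma}

\begin{proof}
Start with the model.
Choose positions for all vertices $v_0,v_1,v_2$ one after another, each off all circles through three earlier points.
Choose their directions so that they lie in~$v^\perp$.
Let~$P_{v,j}$ be the span of~$v_0$ and~$v_j$.
As $v\in P_{v,j}^\perp$, the circle $c(P_{v,j})$ passes through $v,v_0,v_j$, and by our choice through no other vertex placed so far.
In particular, these circles are distinct.

Next consider an edge $e=uv$ of~$B$.
Let~$S$ range over the $2$-dimensional subspaces with $v\in S\subset u^\perp$.
Then~$S^\perp$ ranges over those with $u\in S^\perp\subset v^\perp$.
Choose nonzero
\[
u_{e,j}\in S\cap P_{u,j}\qquad\text{and}\qquad v_{e,j}\in S^\perp\cap P_{v,j}\qquad(j=1,2).
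\]
The four edges between these ports satisfy~\eqref{eq:edge}.
Since $u^\perp=P_{u,j}\oplus\R v$, the position of~$u_{e,j}$ runs bijectively through $c(P_{u,j})$ as~$S$ varies.
The same holds for~$v_{e,j}$ and $c(P_{v,j})$.
Distinct circles share at most two points, so all but finitely many~$S$ give four distinct unused positions.

Finally, in the chain starting at $\{v_0,v_j\}$, choose the odd pairs in~$P_{v,j}^\perp$ and the new even pairs in~$P_{v,j}$, all at distinct unused positions.
This satisfies~\eqref{eq:edge} on the remaining edges.
\end{proof}

\begin{lemma}\label{lem:five-sound}
Every weak drawing of~$H$ restricts to a $\theta$-model.
\end{lemma}

\begin{proof}
Any two vertices span a $2$-dimensional subspace, because their positions differ.
So two completely joined pairs span orthogonal complements of each other.
In a chain of~$v$, the pair~$L_0$ spans some $P\subset v^\perp$.
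Hence all odd pairs span~$P^\perp$, and all ports lie in $P\subset v^\perp$.
For an edge $e=uv$ of~$B$, let~$S_u$ and~$S_v$ be the spans of the two ports of~$u$ and of~$v$ for~$e$.
Then $u\in S_u^\perp=S_v\subset v^\perp$.
The edge~$or$ gives the remaining condition.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}(a) and (b)]
Membership in~\ER{} is Lemma~\ref{lem:member} in the appendix.
By Lemmas~\ref{lem:twist}--\ref{lem:five-sound}, $\calL$ is realizable if and only if~$H$ has a proper drawing.
For $d=5$, the completion of~$H$ proves~(a).

For~(b) we fill the slots differently.
Add a copy of~$H$ with all slots negated.
For each vertex that has an empty slot, pick one such slot~$\alpha$ and join it to slot~$-\alpha$ of the copy.
The new graph is bipartite and contains~$H$.
It has a weak drawing if~$H$ has one: put the vertices of~$H$ in the upper half-plane and reflect in the real axis.
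The joining edges exist by Lemma~\ref{lem:arc}.
After at most~$d$ such doublings the graph is $d$-regular, and Lemma~\ref{lem:twist} applies again.
\end{proof}

\subsection{Treewidth Three}

Here we reduce from a system of strict inequalities.

\begin{lemma}\label{lem:strict}
It is \ER-hard to decide whether a system of inequalities of the forms $x+y<z$, $z<x+y$ and $xy<zw$ has a solution in positive reals.
\end{lemma}

\begin{proof}
A realization of a simple order type can be translated to have positive coordinates.
Each orientation is an inequality $m_1+m_2+m_3<m_4+m_5+m_6$, where every~$m_j$ is a product of two coordinates.
With one global variable~$u$ and fresh variables $y_1,\dots,y_6,a,b,c$, replace it by
\begin{gather*}
m_j<uy_j\quad(j\le3),\qquad uy_j<m_j\quad(j\ge4),\\
y_1+y_2<a,\qquad a+y_3<b,\qquad b<c+y_4,\qquad c<y_5+y_6.
\end{gather*}
For every $u>0$, these can be satisfied exactly if the original inequality holds.
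\end{proof}

Consider a system of~$m$ such inequalities, and put $N=3(4m+1)$ and $\delta=\pi/N$.
We describe a slotted graph~$H$ mainly by its weights, and fix the remaining slots at the end.

We begin with an edge~$st$ of weight zero.
In any weak drawing we can normalize $\psi_s=(0,1)$ and $\psi_t=(1,0)$, so~$s$ is at~$0$ and~$t$ is at~$\infty$.
The ray from~$0$ with angle~$\rho$, called \emph{ray~$\rho$}, then leaves~$s$ in slot $\rho-\pi/2$ and leaves~$t$ in slot $\pi/2-\rho$.

A \emph{marker} for ray~$\rho$ is a vertex~$X$ joined to~$s$ with weight~$\rho$ and to~$t$ with weight zero.
By~\eqref{eq:edge}, this means that $\psi_X=(\nu e^{i\rho},1)$ up to a real factor, for some real $\nu\ne0$, the \emph{value} of~$X$.
For an \emph{inner} marker, the edge~$sX$ uses the slot of ray~$\rho$ at~$s$.
For an \emph{outer} marker, the edge~$tX$ uses the slot of ray~$\rho$ at~$t$.
We call these edges \emph{straight}.

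Every occurrence of a variable in an inequality gets its own ray, with one inner and one outer marker.
One of them belongs to the inequality and the other to the variable.
The inequality gets the outer marker if the occurrence is on its smaller side, and the inner marker otherwise.

The markers of a variable are joined in a star.
An edge between markers for rays~$\rho$ and~$\rho'$ has weight $(\rho+\rho'+\pi)/2$.
For their values~$\nu$ and~$\nu'$, condition~\eqref{eq:edge} reads $(\nu-\nu')\cos((\rho-\rho')/2)=0$.
All our rays have angles in $(0,\pi)$, so it says that $\nu=\nu'$.

The markers of an inequality are joined to a new \emph{center}, with spinor $(a,b)$.
Put $\lambda_\theta(z)=\im(e^{-i\theta}z)$.
For an edge of weight~$\theta$ from the center to a marker of value~$\nu$ for ray~$\rho$, condition~\eqref{eq:edge} reads
\begin{equation}\label{eq:gate}
\nu\cdot\lambda_{\theta-\rho}(b)=\lambda_\theta(a).
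\end{equation}
For the $n$-th inequality let $\beta=(4n-3)\delta$, and choose rays and weights as follows.
\begin{itemize}
\item If it compares $x+y$ with~$z$, then $x,z,y$ get the rays $\beta$, $\beta+\pi/3$, $\beta+2\pi/3$, and each edge has weight $\theta=\rho$.
\item If it is $x_{00}x_{11}<x_{01}x_{10}$, then~$x_{jk}$ gets the ray $\beta+(2j+k)\delta$ and the weight $\beta+2j\delta$.
\end{itemize}
As $4m\delta<\pi/3$, all rays are distinct and have angles in $(0,\pi)$.

It remains to fix the slots.
The second slot of a straight edge is determined by its weight.
Number the other edges $1,\dots,M$, and take the least prime $q>\max(2M,N)$.
The $n$-th edge~$e$ uses slot $2\pi n/q$ at one end and slot $2\theta(e)-2\pi n/q$ at the other.
All vertices get capacity~$4Nq$.
Modulo $\pi/(2N)$, the slots of straight edges vanish, while the numbers $\pm2\pi n/q$ are distinct and nonzero.
So no slot is used twice.

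\begin{lemma}\label{lem:tw-sound}
If~$H$ has a proper drawing, then the system has a positive solution.
\end{lemma}

\begin{proof}
The straight edge of an inner marker starts along its ray and ends on the line of that ray, so it lies on this line.
It does not contain~$t$.
Hence the marker has positive value, and the edge is the segment from~$0$ to the marker.
Likewise, an outer marker has positive value, and its straight edge is the part of the ray beyond it.
Since the drawing is proper, the inner marker of each ray has a smaller value than the outer one.

No factor $\lambda_{\theta-\rho}(b)$ in~\eqref{eq:gate} vanishes.
Otherwise $\lambda_\theta(a)=0$ for two different weights, so $a=0$ and the center coincides with~$s$.
In the additive case all three factors equal $\lambda_0(b)$, and $\lambda_\beta+\lambda_{\beta+2\pi/3}=\lambda_{\beta+\pi/3}$.
In the multiplicative case the marker of~$x_{jk}$ has value $\lambda_{\beta+2j\delta}(a)/\lambda_{-k\delta}(b)$.
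In both cases, the values of the markers of an inequality make its two sides equal.

Now give each variable the common value of its own markers.
Compared with those equations, every term on a smaller side decreases and every term on a larger side increases.
So all inequalities hold.
\end{proof}

\begin{lemma}\label{lem:tw-complete}
If the system has a positive solution, then~$H$ has a proper drawing.
\end{lemma}

\begin{proof}
Give the markers of each variable its value.
For the markers of an inequality, multiply the values on the smaller side by~$\mu$ and divide the others by~$\mu$, where $\mu>1$ makes the two sides equal.
Then~\eqref{eq:gate} can be solved for $(a,b)$ with all $\lambda_{\theta-\rho}(b)\ne0$, because two forms~$\lambda_\theta$ with angles distinct modulo~$\pi$ are coordinates on~$\CC$.

Regard the values of the variables and the spinors of the centers as free parameters, which determine the other markers by~\eqref{eq:gate}.
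On every ray we have $0<\nu_{\mathrm{inner}}<\nu_{\mathrm{outer}}$, and these conditions are open.
So we may assume that the parameters lie in~$\Q(i)$, and that the centers have distinct finite positions off the lines of all rays.
This is a weak drawing in which no straight edge has a vertex in its interior.

All spinors have entries in $K=\Q(e^{i\pi/(2N)})$, a field closed under conjugation.
Suppose that the circle of the $n$-th non-straight edge contains a third vertex.
Then the fraction $f\in K$ in~\eqref{eq:third} satisfies $f/\bar f=-e^{4\pi in/q}$.
But~$K$ contains no primitive $q$-th root of unity.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}(c)]
The completion of~$H$ has polynomial size.
Deleting~$s$ and~$t$ leaves stars with attached leaves and isolated vertices, hence a forest.
Lemmas~\ref{lem:strict}--\ref{lem:tw-complete} give hardness, and Lemma~\ref{lem:member} gives membership.
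\end{proof}

\section{Complexity without a Rotation System}

In this section we prescribe only capacities, and attach leaves until every degree equals the capacity.
The resulting graph has a Lombardi drawing if and only if \emph{some} assignment of slots admits a proper drawing.

\subsection{Forcing Vertices onto a Circle}

A \emph{circle gadget} consists of four pairwise adjacent \emph{hubs}, a \emph{lock} and some \emph{terminals}.
The lock and the terminals are adjacent to all hubs.
The lock has capacity~$7$, and all other capacities divide~$144$.

\begin{lemma}\label{lem:lock}
For every assignment of slots and every weak drawing, the hubs and terminals of a circle gadget lie on a common circle.
\end{lemma}

\begin{proof}
Otherwise the hubs and one terminal form a~$K_5$ whose vertices are not on a circle.
Its weights are multiples of~$\pi/144$.
Let $K=\Q(e^{i\pi/144})$.
Normalize the five spinors to $\psi_1=(1,0)$ and $\psi_j=b_j(z_j,1)$ for $j\ge2$, with $z_2=0$, $|z_3|=1$ and $|b_j|=1$.
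By~\eqref{eq:edge}, the arguments of all~$b_j$ and all $z_j-z_k$ are multiples of~$\pi/144$.
So $b_j\in K$ and $z_3\in K$.
We may assume that $z_2,z_3,z_4$ are not collinear.
Then~$z_4$, and after it~$z_5$, is the intersection of two distinct lines with base points and direction vectors in~$K$.
As~$K$ is closed under conjugation, all five spinors lie in~$K^2$.

Let~$w$ be the lock and $\eta=e^{2\pi i/7}$.
The edge to hub~$h$ uses a slot $2\pi j_h/7$ of~$w$, where the four~$j_h$ are distinct modulo~$7$.
By~\eqref{eq:edge}, we have $[w,h]=\eta^{j_h}\kappa_h\overline{[w,h]}$ for some nonzero $\kappa_h\in K$.
Hence the $4\times4$ matrix with rows $(\psi_h,\ \eta^{j_h}\kappa_h\overline{\psi_h})$ is singular.
Laplace expansion along its first two columns gives
\[
\sum_{\{h,h'\}}c_{hh'}\,\eta^{j_h+j_{h'}}=0,
\]
with one term for each of the six pairs of hubs.
The coefficients lie in~$K$ and are nonzero, because the hubs have distinct positions.

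The minimal polynomial of~$\eta$ over~$K$ is $1+X+\dots+X^6$, since $\gcd(7,288)=1$.
It has seven terms.
So our six terms must cancel within each class of exponents modulo~$7$.
Two different pairs can have the same exponent only if they are disjoint.
Numbering the hubs, we get $j_1+j_2\equiv j_3+j_4$ and $j_1+j_3\equiv j_2+j_4$.
Thus $j_2\equiv j_3\pmod7$, a contradiction.
\end{proof}

\subsection{Orthogonal Circles}

We recall the relation between the Klein and the Poincar\'e model of the hyperbolic plane.
Each secant of the unit circle corresponds to the orthogonal circle through the same two points.
Two such circles are orthogonal to each other exactly if the pole of one secant lies on the other secant.
A fixed bijection of the open disk maps every chord to the corresponding arc.

Let~$\calL$ be a linear space.
Let~$A$ be its incidence graph with an extra node~$r$ adjacent to all points and all lines.

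\begin{lemma}\label{lem:pattern}
If~$\calL$ is realizable, then there are circles~$c_a$ for the nodes~$a$ of~$A$ such that adjacent nodes have orthogonal circles, and the $2|E(A)|$ crossing points of these pairs are distinct.
\end{lemma}

\begin{proof}
In a realization, choose a segment that crosses all lines and avoids all points.
A thin ellipse~$E$ around it has all points outside and all lines as secants.
In homogeneous coordinates, $E$ is given by a symmetric matrix~$Q$.
We perturb~$Q$ so that, for all points~$p$ and lines~$\ell$ of the realization,
\begin{enumerate}
\item[(i)] no intersection~$y$ of two lines lies on~$E$ or on the polar of~$p$, and
\item[(ii)] $\ell$ meets the polar of~$p$ in a single point, which is not on~$E$.
\end{enumerate}
This is possible because each condition asks that a nonzero polynomial in~$Q$ does not vanish.
For~(i) these are $y^{\mathsf T}Qy$ and $p^{\mathsf T}Qy$.
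For~(ii) it is $(\ell\times Qp)^{\mathsf T}Q(\ell\times Qp)$, which is positive for a suitable positive definite~$Q$.

Assign to each line itself and to each point its polar.
The polars of~$p$ and~$p'$ meet in the pole of the secant~$pp'$, which lies neither on~$E$ nor on~$pp'$.
Together with~(i) and~(ii), this shows that no two assigned secants meet on~$E$.
It also shows that different incident pairs $(p,\ell)$ have different crossing points.
Map~$E$ affinely to the unit circle~$c_r$ and replace the secants by their circles.
The circles of an incident pair cross once inside~$c_r$ and once at the inverse point, so all crossing points in question are distinct.
\end{proof}

We now construct a graph~$H$ with capacities.
Some of its vertices are \emph{contacts}, and each contact \emph{belongs} to one or two nodes of~$A$.
\begin{itemize}
\item Each edge $e=ab$ of~$A$ has a contact~$x_e$ of capacity~$16$ and a contact~$y_e$ of capacity~$18$.
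Both belong to~$a$ and to~$b$.
\item A contact~$z$ of capacity~$18$ belongs to one fixed point~$p_0$.
It is adjacent to three contacts $t_1,t_2,t_3$ of capacity~$16$, which belong to~$r$.
\item For each node~$a$ and each contact belonging to~$a$, there is a circle gadget with this contact as a terminal.
Its hubs have the capacity of the contact.
\item The gadgets of each node form a sequence.
Any two consecutive gadgets share three further terminals of capacity~$144$, called \emph{connectors}.
\end{itemize}
Hubs have degree at most~$11$ in~$H$, and terminals have degree at most~$8$.

\begin{lemma}\label{lem:free-complete}
If~$\calL$ is realizable, then~$H$ has a clean drawing for some assignment of slots.
\end{lemma}

\begin{proof}
Take the circles of Lemma~\ref{lem:pattern}, with~$c_r$ the unit circle, and orient them.

\emph{Terminals.}
Put~$x_e$ and~$y_e$ on the two crossing points for~$e$, with reference directions tangent to one of the two circles.
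Put~$z$ on~$c_{p_0}$ inside~$c_r$, with reference direction perpendicular to~$c_{p_0}$.
Draw hyperbolic rays from its slots~$0$ and $\pm2\pi/18$.
Their ends on~$c_r$ are $t_1,t_2,t_3$, with reference directions along these edges.
As~$z$ slides along~$c_{p_0}$, the circle of each edge runs through pairwise disjoint circles.
So we can choose~$z$ such that the drawing is clean.
Put the connectors of each node~$a$ on~$c_a$ with tangent reference directions, keeping the drawing clean.

We add the gadgets one by one, following the sequence of each node.
Consider a gadget of~$a$ and write $c=c_a$.

\emph{Slots.}
Let~$\Lambda$ be the set of angles from the tangent of~$c$ to the slots of the contact.
Its reference direction is tangent or perpendicular to~$c$, and its capacity is even.
So~$\Lambda$ is invariant under $\varphi\mapsto\pi-\varphi$, and $\Lambda\subset(2\pi/144)\Z$.
The hubs will lie on~$c$, turned so that their slots also form the angles in~$\Lambda$.
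By Lemma~\ref{lem:arc}, an edge from a hub to a hub or terminal can then use any $\varphi\in\Lambda\setminus\{0,\pi\}$ at one end and $\pi-\varphi$ at the other, wherever the hubs lie.
This gives at least~$14$ options.

Choose greedily: first the edges among the hubs, then those to the contact, then those to the connectors shared with the previous gadget, and then the rest.
Before the last group, at most $6+7$ slots at the two ends of an edge are in use.
In the last group, at most $9+3$ are.
So an option always remains.
Finally, give each edge to the lock an empty slot at its hub, and use four different slots at the lock.

\emph{Hubs and lock.}
Use coordinates in which~$c$ is the counterclockwise unit circle, and put the lock at~$0$ with reference direction~$1$.
Suppose that an edge uses slot~$\alpha$ at the lock and angle $\varphi\in\Lambda$ at a hub.
By Lemma~\ref{lem:arc}, it can be drawn if the hub is at $e^{i(\alpha+\varphi-\pi/2)}$.
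These four positions are distinct, as $\gcd(7,144)=1$.

The resulting drawing of the~$K_5$ on the hubs and the lock is clean.
No edge lies on~$c$, so it suffices to consider the circle through the lock and two hubs.
Let~$\varphi_1,\varphi_2$ be the angles from its tangent to the two edges of this triangle at the lock.
If any edge of the triangle lay on the circle, Lemma~\ref{lem:arc} would make both angles multiples of $2\pi/144$.
But they differ by a nonzero multiple of~$2\pi/7$ modulo~$2\pi$.

\emph{Insertion.}
Move this~$K_5$ by a M\"obius transformation~$g$ preserving the oriented circle~$c$, and draw the edges to the terminals.
These transformations act transitively on~$c$ and on each side of~$c$.
Each way of spoiling the drawing occurs only for a null set of~$g$:
\begin{itemize}
\item A new vertex hits an old vertex or the circle of an old edge.
No old edge lies on~$c$, as the old drawing is clean and~$c$ contains at least three contacts.
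\item An old vertex~$y$ lies on the circle of an edge of the~$K_5$.
Then $g^{-1}(y)$ lies on a fixed circle other than~$c$.
\item The circle of an edge from a hub~$h$ to a terminal~$t$ contains a third vertex~$y$.
This circle meets~$c$ only in~$h$ and~$t$, so~$y$ is old or is the lock.
If~$y$ is old, then~$y$ and the slot at~$t$ determine the circle, and hence the position of~$h$.
If~$y$ is the lock, then the circle is determined relative to the~$K_5$, which determines $g^{-1}(t)$.
\end{itemize}
So almost every~$g$ keeps the drawing clean.
\end{proof}

\begin{lemma}\label{lem:free-sound}
If~$H$ has a weak drawing for some assignment of slots, then~$\calL$ is realizable.
\end{lemma}

\begin{proof}
Consecutive gadgets share three terminals.
So by Lemma~\ref{lem:lock}, all hubs and terminals of a node~$a$ lie on one circle~$c_a$.
Consider a contact of capacity~$D$ and two hubs of its gadget for~$a$.
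Let $\varphi_1,\varphi_2,\varphi_3$ be the angles from~$c_a$ to their reference directions.
As~$D$ is even, Lemma~\ref{lem:arc} gives $\varphi_j+\varphi_k\equiv0\pmod{2\pi/D}$ for all three pairs.
Hence every slot of the contact meets~$c_a$ at a multiple of~$\pi/D$.

For an edge $e=ab$ of~$A$, the circles~$c_a$ and~$c_b$ therefore meet at a multiple of~$\pi/16$ in~$x_e$, and at a multiple of~$\pi/18$ in~$y_e$.
These two angles agree up to sign, so they are multiples of~$\pi/2$.
Thus~$c_a$ and~$c_b$ are orthogonal or equal.

Suppose that they are equal.
The circle of any common neighbor of~$a$ and~$b$ shares four contacts with~$c_a$, so it equals~$c_a$ too.
As $A-r$ is connected and~$r$ is adjacent to all other nodes, all circles coincide.
Each edge~$zt_j$ meets this circle at a multiple of~$\pi/18$ in~$z$ and of~$\pi/16$ in~$t_j$, hence at a multiple of~$\pi/2$.
So two of these three edges are perpendicular at~$z$, which is impossible for capacity~$18$.

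Thus adjacent nodes have orthogonal circles.
Different nodes other than~$r$ have different circles, since these cross~$c_r$ in different contacts.
Make~$c_r$ the unit circle.
Map each line~$\ell$ to the secant of~$c_\ell$, and each point~$p$ to the pole of the secant of~$c_p$.
This is injective on points and on lines and preserves incidences, so~$\calL$ is realizable.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:free}]
Attach leaves to~$H$ up to the capacities.
The graph has polynomial size and maximum degree~$144$.
Now apply Lemmas~\ref{lem:free-complete}, \ref{lem:free-sound} and~\ref{lem:member}.
\end{proof}

\section{Tractable Cases}

\subsection{Maximum Degree Three}

Given a linear order on the vertices of a graph, split each vertex~$v$ into~$v^-$ and~$v^+$, and replace each edge~$uv$ with $u<v$ by~$u^+v^-$.
The order is \emph{good} if this \emph{split graph} is a forest.
This is Bernstein's condition of having no alternating closed trail~\cite{Bernstein}.
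Every $2$-degenerate graph has a good order.
Indeed, a new vertex with at most two neighbors can be inserted with at most one neighbor on each side, so that both of its copies have degree at most one.

\begin{lemma}\label{lem:good}
A slotted graph with a good order has a weak drawing.
If all capacities are odd, then it has one in which no circle through three vertices is tangent to a slot of one of them.
\end{lemma}

\begin{proof}
Name the vertices $1,\dots,n$ in order.
For real numbers~$y_v^\pm$ and $0<\varepsilon<1$, put $\psi_v=(e^{iy_v^-},\varepsilon^ve^{iy_v^+})$.
For $u<v$ we get
\[
\varepsilon^{-u}[v,u]=e^{i(y_u^++y_v^-)}-\varepsilon^{v-u}e^{i(y_u^-+y_v^+)}\ne0.
\]
The argument of the right side is smooth for $|\varepsilon|<1$, and equals $y_u^++y_v^-$ at $\varepsilon=0$.
Let~$D$ be the least common multiple of the capacities.
As the split graph is a forest, the equations $y_u^++y_v^-=\theta(uv)$ for the edges are linearly independent and have a solution in $(\pi/D)\Z$.
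By the implicit function theorem, \eqref{eq:edge} has a nearby solution for every small $\varepsilon>0$.

As $\varepsilon\to0$, the left side of~\eqref{eq:third} tends to an element of $(\pi/D)\Z$.
If~$D$ is odd, the right side is not in this group.
\end{proof}

With Lemma~\ref{lem:twist}, this shows that bipartite $2$-degenerate graphs can be drawn with every rotation system.
So the degeneracy in Theorem~\ref{thm:hard}(a) cannot be lowered.

\begin{proof}[of Theorem~\ref{thm:easy}(a)]
We may assume that~$G$ is connected and is not a path or a cycle.
The graphs~$K_4$ and~$K_{3,3}$ are treated in Lemma~\ref{lem:small} in the appendix.
Every other connected cubic graph has a good order~\cite{Bernstein,Tyomkyn}, for which Lemma~\ref{lem:cubic} gives a direct proof.
Lemma~\ref{lem:good} then yields a clean drawing.

If~$G$ is not cubic, it is $2$-degenerate.
Draw the subgraph induced by its vertices of degree three by Lemma~\ref{lem:good}, with capacities three and slots given by~$\calR$.
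The other edges form \emph{threads}, that is, maximal paths, possibly closed, whose inner vertices have degree two.
We draw each thread as a smooth curve with at most as many arcs as it has edges, keeping the drawing proper.
Surplus vertices are placed at the very end, at points that lie on no other arc.

First draw each thread between distinct vertices of degree three whose two slots can be joined by one arc.
By Lemma~\ref{lem:good}, this arc contains no other vertex.

Next consider any other thread between distinct vertices~$u,v$ of degree three.
Move~$u$ to~$0$ and~$v$ to~$\infty$.
The two slots point along rays with different angles~$\rho$ and~$\rho'$.
Let $x\ne0$ be a finite point on the line through~$0$ with angle $(\rho+\rho')/2$, which is parallel to neither ray.
The arc that leaves~$0$ in direction~$\rho$ and ends at~$x$ arrives there in direction~$\rho'$.
So it continues smoothly along a half-line into the slot at~$v$.
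Different~$x$ give circles that touch only at~$0$, and different parallel lines.
Hence only finitely many~$x$ make the curve hit another vertex.
The slots of~$u$ include no two opposite directions.
So on one side of~$u$, all~$x$ close to~$u$ avoid the edges drawn so far, and a valid choice exists.

Finally, draw a thread ending in a leaf as a short segment.
Draw a closed thread, which has at least three edges, as a small drop: two segments of equal length in its two slots, joined smoothly by an arc.
\end{proof}

\subsection{Treewidth Two}\label{sec:tw2}

Let~$G$ have treewidth at most two and at least three vertices.
We may assume that it has no isolated vertices, and view it as a slotted graph whose capacities are its degrees.
It is $2$-degenerate, so it has a weak drawing by Lemma~\ref{lem:good}.
We determine when a vertex is forced onto an edge.

For a triangle of~$G$ in a weak drawing, orient the circle through its vertices.
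Let~$\tau_v$ be the angle from the reference direction of~$v$ to the tangent of this circle.
By Lemma~\ref{lem:arc}, each edge $e=uv$ of the triangle satisfies
\begin{equation}\label{eq:tau}
(\alpha(u,e)-\tau_u)+(\alpha(v,e)-\tau_v)\equiv\pi\pmod{2\pi}.
\end{equation}
As in~\cite{Eppstein23}, these three equations determine~$\tau$, here up to adding~$\pi$ to all entries, which reverses the orientation.

Call two triangles of~$G$ with a common edge~$uv$ \emph{linked} if their values~$\tau_u$ agree modulo~$\pi$.
Linked triangles have the same circle in every weak drawing, and other triangles with a common edge never do.
A \emph{ring} is a class of the equivalence relation generated by linking.
Its vertices and edges are those of its triangles.
Orienting its circle gives consistent values~$\tau_v$ on the whole ring.

An edge $e=uv$ of a ring is \emph{flat} if $\alpha(u,e)\equiv\tau_u\pmod\pi$.
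By~\eqref{eq:tau}, exactly one of its ends has $\alpha\equiv\tau\pmod{2\pi}$, and we direct~$e$ away from this end.
In every weak drawing, $e$ then follows the oriented circle.
Slots are distinct, so the flat edges of a ring form disjoint directed paths and cycles.

\begin{lemma}\label{lem:ring}
$G$ has a proper drawing if and only if, in every ring, every cycle of flat edges contains all vertices of the ring.
\end{lemma}

\begin{proof}
A cycle of flat edges covers the circle of its ring, so the condition is necessary.
Now assume that it holds.
For each ring, choose a cyclic order of its vertices in which every flat edge leads from a vertex to its successor.

Extend~$G$ to a $2$-tree~$T$ on the same vertices.
Thus~$T$ is built from an edge by repeatedly joining a new vertex~$w$ to both ends of an edge~$uv$.
The incidence graph of the edges and triangles of~$T$ is a tree.
The identity
\begin{equation}\label{eq:cramer}
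[u,v]\,\psi_w=[w,v]\,\psi_u+[u,w]\,\psi_v
\end{equation}
shows that arbitrary nonzero brackets on the edges of~$T$ determine spinors, uniquely up to $\mathrm{SL}_2(\CC)$.
We use these brackets as parameters.
They range over $e^{i\theta(e)}\R$ for edges~$e$ of~$G$, and over~$\CC$ for the other edges.

We first build a weak drawing that realizes the chosen cyclic orders, following the construction of~$T$.
If~$uvw$ is not a triangle of~$G$, then~\eqref{eq:cramer} offers infinitely many positions for~$w$, and we take an unused one.
Otherwise~$uvw$ lies in a ring.
Let~$c$ be the oriented circle through~$u$ and~$v$ with tangent angle~$\tau_u$ at~$u$, and hence~$\tau_v$ at~$v$.
By~\eqref{eq:tau} and Lemma~\ref{lem:arc}, we may put~$w$ at any unused point of~$c$, with tangent angle~$\tau_w$.
If the ring has earlier triangles, then one of them contains~$uv$, because the ring is connected in the incidence tree.
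So these triangles lie on~$c$ too.
In either case we put~$w$ into the gap prescribed by the cyclic order.

By~\eqref{eq:third}, it is an algebraic condition on the parameters that a vertex~$w$ lies on the circle of a non-incident edge~$e$ of~$G$.
So it holds either in all weak drawings or only on a nowhere dense set.
A small perturbation removes all incidences of the second kind and keeps the cyclic orders.
For an incidence of the first kind, we show that~$e$ is flat in a ring containing~$w$.
The cyclic order then keeps~$w$ off~$e$, which finishes the proof.

Let $e=e_0,\Delta_1,e_1,\dots,\Delta_k$ be the shortest path in the incidence tree from~$e$ to a triangle containing~$w$.
Let~$c$ denote the circle of~$e$.
We show by induction that~$\Delta_j$ is a triangle of~$G$ whose vertices lie on~$c$ in every weak drawing.
Write $e_{j-1}=ab$ and $\Delta_j=abx$.
We know that~$ab$ is an edge of~$G$ with both ends on~$c$.

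If $j=k$, then $x=w$ lies on~$c$.
Otherwise, say $e_j=ax$.
The component of $T-\{a,x\}$ containing~$w$ contains no end of~$e$.
Move~$a$ to~$0$ and~$x$ to~$\infty$, and scale this component by a real factor close to~$1$.
This gives weak drawings with the same circle~$c$, in which~$w$ moves along a circle through~$a$ and~$x$.
That circle must be~$c$, so again~$x$ lies on~$c$.

If~$ax$ or~$bx$ were not an edge of~$G$, we could vary its bracket in~$\CC$ while keeping the spinors of $a$, $b$ and the ends of~$e$ fixed.
By~\eqref{eq:cramer}, $x$ would move through an open set and leave~$c$.
This completes the induction.
So consecutive triangles~$\Delta_j$ are linked, and~$e$ is flat in their ring.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:easy}(b)]
The rings and their flat edges are computed from~\eqref{eq:tau} with rational multiples of~$\pi$.
So the condition of Lemma~\ref{lem:ring} can be tested in polynomial time.
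\end{proof}

The condition can fail.
Take triangles~$abc$ and~$abw$, a leaf~$a'$ at~$a$ and a leaf~$b'$ at~$b$.
Prescribe the counterclockwise orders $(b,w,c,a')$ at~$a$ and $(c,b',a,w)$ at~$b$.
The triangle~$abc$ has angle~$\pi$ at all three vertices, so its edges cover a circle.
Orient it from~$a$ to~$b$ to~$c$.
The edges to~$w$ leave it at angle~$\pi/2$ in~$a$ and $3\pi/2$ in~$b$.
The matching angles~$\pi/2$ and $-\pi/2$ at~$w$ differ by~$\pi$, so they solve~\eqref{eq:tau} for~$abw$.
Hence the two triangles are linked, and~$w$ lies on an edge of~$abc$ in every weak drawing.

\section{Conclusion and Open Problems}

With a prescribed rotation system, Lombardi drawability changes from polynomial to \ER-complete between treewidth two and three, and from trivial to \ER-complete between maximum degree three and five.
One case remains.
Our chains transmit information through vertices of degree four, but they need degree five to branch.

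\begin{openproblem}
What is the complexity of Lombardi drawability with a prescribed rotation system for graphs of maximum degree four?
\end{openproblem}

We did not try to minimize the constant in Theorem~\ref{thm:free}.

\begin{openproblem}
What is the least maximum degree for which the problem without a rotation system is \ER-hard?
Is it hard for bounded treewidth?
\end{openproblem}

\appendix

\section{Omitted Details}

The next lemma follows from~\cite{Bernstein,Tyomkyn} by matroid methods.
We include a direct proof.

\begin{lemma}\label{lem:cubic}
Every connected cubic graph~$G$ other than~$K_4$ and~$K_{3,3}$ has a good order.
\end{lemma}

\begin{proof}
Let $C=v_1\dots v_k$ be a shortest cycle, and let $x_j\notin C$ be the third neighbor of~$v_j$.
We can choose~$C$ so that the~$x_j$ are not all equal and at most one vertex occurs repeatedly among them.
For $k\ge5$ they are distinct, and for $k=3$ the claim holds because $G\ne K_4$.
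For $k=4$ it fails only if $x_1=x_3$ and $x_2=x_4$.
Then~$x_1$ and~$x_2$ are not adjacent, as $G\ne K_{3,3}$, and the cycle $x_1v_1v_2v_3$ works instead.

The graph $G-V(C)$ is $2$-degenerate, so it has a good order.
The smallest or the largest of the~$x_j$ occurs only once.
After reversing the order and renumbering, we may assume $x_k<x_j$ for all $j<k$.
Insert $v_k<v_{k-1}<\dots<v_1$ directly after~$x_k$.
From the split graph, delete first $v_2^-,\dots,v_k^-$, then~$v_k^+$, then~$v_1^-$, and then $v_1^+,\dots,v_{k-1}^+$.
Each of them has degree at most one when it is deleted, and a forest remains.
So the order is good.
\end{proof}

\begin{lemma}\label{lem:small}
$K_4$ and~$K_{3,3}$ have Lombardi drawings for all rotation systems.
\end{lemma}

\begin{proof}
For~$K_4$, six nonzero numbers are the brackets of four spinors exactly if
\[
[1,2][3,4]-[1,3][2,4]+[1,4][2,3]=0.
\]
By~\eqref{eq:edge}, the three terms have prescribed arguments in $(\pi/3)\Z$ modulo~$\pi$.
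Their sum is half the sum of all slots, which is zero modulo~$\pi$.
So they are all equal or pairwise distinct.
In both cases, the equation has a solution with nonzero terms.
This gives a weak drawing.
All brackets have arguments in $(\pi/3)\Z$, so it is clean by~\eqref{eq:third}.

For~$K_{3,3}$, a weak drawing suffices by Lemma~\ref{lem:twist}.
Call the vertices~$a_j$ and~$b_k$ with $j,k\in\Z/3\Z$.
For suitable reference directions, the edge~$a_jb_k$ has weight $(\sigma_jk+\sigma'_kj)\pi/3$, where the signs~$\sigma_j,\sigma'_k$ record the rotation system.
Shifting the indices, we may assume $\sigma_1=\sigma_2$ and $\sigma'_1=\sigma'_2$.
We need a matrix of rank two whose nine entries are nonzero and have these arguments, with no two proportional rows or columns.
Factoring it as $([a_j,b_k])$ then gives the spinors.

Let $\omega=e^{-2\pi i/3}$, so that $e^{i\pi/3}\R=\omega\R$.
Scale the rows and columns so that row~$0$ and column~$0$ have to be real.
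For $j,k\in\{1,2\}$, the entry must then lie in $\omega^{xk+yj}\R$, where $x=\sigma_1-\sigma_0$ and $y=\sigma'_1-\sigma'_0$.
Swapping rows, swapping columns and transposing reduce $(x,y)$ modulo~$3$ to $(0,0)$, $(1,0)$ or $(1,1)$.
Fill row~$0$ and column~$0$ with ones, and use the respective blocks
\[
\begin{pmatrix}2&3\\3&5\end{pmatrix},\qquad
\begin{pmatrix}\omega&-2\omega^2\\2\omega&-3\omega^2\end{pmatrix},\qquad
\begin{pmatrix}\omega^2&2\\4&\omega\end{pmatrix}.
\]
Each block has rank one after subtracting~$1$ from all its entries.
So the full matrix has rank two, and no two of its rows or columns are proportional.
\end{proof}

\section{\ER-Membership}

\begin{lemma}\label{lem:member}
Lombardi drawability is in~\ER, with or without a rotation system.
\end{lemma}

\begin{proof}
We argue as in~\cite{Jungeblut}.\footnote{The verifier there also tests that two edges share at most one point. This is not part of the definition in~\cite{Duncan12}, and we do not require it.}
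A problem lies in~\ER{} if it has a polynomial-time verifier on a real RAM, with real numbers as the witness~\cite{Erickson}.
Our witness lists the positions of the vertices and, in cyclic order at each vertex, the unit tangent vectors of the edges.
With polynomially many arithmetic operations and comparisons, we check that the positions are distinct, that the tangents define bounded arcs avoiding all other vertices, and that they are evenly spaced.
If a rotation system is given, we also compare the cyclic orders with it.
\end{proof}

\end{document}
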